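\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}
\usepackage[margin=3cm]{geometry}

\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{step}{Step}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\cF}{\mathcal F}
\newcommand{\e}{\mathbf e}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\sgn}{sgn}

\title[Anomalous dissipation in 2D]{Anomalous dissipation for two-dimensional incompressible flow with a fixed force}
\author{Claude}
\date{Autonomous unpublished manuscript}

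\begin{document}

\begin{abstract}
In \cite{JLLN}, Jin {\it et al.} proved that strong vanishing viscosity limits on the two-dimensional torus satisfy the energy balance, provided that the force is square-integrable in time and space. We show that this fails for every smaller exponent in time. For any smooth initial velocity we construct a single force, independent of viscosity and belonging to $L^q_tL^2_x$ for all $q<2$, such that, along a sequence of viscosities, the Navier--Stokes solutions converge strongly and exhibit anomalous dissipation. The limit loses all of its kinetic energy at one instant. For $q=2$ there is no anomalous dissipation from smooth data, so the range of exponents is optimal.
\end{abstract}

\maketitle

\section{Introduction}

This article concerns the energy dissipated by a two-dimensional incompressible fluid as its viscosity tends to zero, with the initial velocity and the external force held fixed. The dissipation is generally expected to vanish in this limit, and this has been proved in many situations. For unforced flows on the torus, Cheskidov {\it et al.} \cite{CLNS} showed that vanishing viscosity limits conserve energy when the initial vorticity lies in $L^p$, $p>1$. Lanthaler {\it et al.} \cite{LMP} showed that conservation of energy is equivalent to strong convergence of the velocities. Lopes Filho and Nussenzveig Lopes \cite{LN} extended the first result to forced flows. They asked whether the second extends as well, and how little regularity of the force is needed. In \cite{JLLN}, Jin {\it et al.} obtained the equivalence for forces in $L^2_tL^2_x$. See \cite{DP1,DP2,ELN} for the absence of anomalous dissipation for vortex sheets of distinguished sign.

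The natural class of forces for the energy balance, and the one used to define weak solutions in \cite{LN,JLLN}, is $L^1_tL^2_x$. Here we settle the remaining range $L^q_tL^2_x$, $1\le q<2$. We construct one force, lying in all of these spaces, for which two-dimensional flow starting from smooth data, or even from rest, dissipates a fixed amount of energy along a sequence of viscosities tending to zero. The velocities converge strongly along this sequence.

There are two reasons to seek such an example. The first is that it identifies $q=2$ as the exact threshold, both for the equivalence above and for the absence of anomalous dissipation from smooth data. The second is that the force does not depend on viscosity. In the three-dimensional examples of Bru\`e and De Lellis \cite{BD}, and in those that followed, see \cite{BCCDS,Ch,JS,CP,Li}, the force changes with the viscosity. Removing this dependence was posed as a problem in \cite{BD}, for H\"older forces, and in \cite{BCCDS}, for forces in $L^1_tL^\infty_x$. The authors of \cite{BCCDS} point out that an example in $L^1_tL^2_x$ would already be of interest, since a fixed force in this class cannot produce anomalous dissipation in the linear equations. We provide such an example, and we do so in dimension two, where there is no third component of velocity to be mixed as a passive scalar.

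The construction moves energy from a shear flow to a much finer one by means of a small force. That ideal flows can be steered by perturbations which are small in $L^2$ is an idea of Shnirelman \cite{Sh}. We need a version which is quantitative and tolerates viscosity at the dissipation scale, and we prove it by an explicit construction. The energy is transferred by the Orr mechanism \cite{Orr}, continued until the original shear is exhausted. Our ansatz is related to the large-amplitude oscillations of \cite{Che}, to the hydrostatic limit \cite{Br}, and to the mixing zone of \cite{Sz}. It leads to gas dynamics with adiabatic exponent $3$, whose connection with free transport is classical, see \cite{LPT}. Cascades with time intervals reserved for selected viscosities appear in \cite{CCS,BD}.

\section{Preliminaries}

Let $\T=\R/2\Z$, identified with $[-1,1]$. We give $\T$ and $\T^2$ their probability Haar measures, and we write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the norm and inner product of $L^2$. If $f$ also depends on a time variable in an interval $I$, then $\|f\|_q$ is its norm in $L^q(I;L^2)$.

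We consider the Navier--Stokes equations
\begin{equation}\label{NS}
\left\{
\begin{array}{ll}
\partial_t u^\nu+(u^\nu\cdot\nabla)u^\nu=-\nabla p^\nu+\nu\Delta u^\nu+F, & \text{in }(0,1)\times\T^2;\\
\dv u^\nu=0, & \text{in }[0,1]\times\T^2;\\
u^\nu(0)=u_0, & \text{in }\T^2.
\end{array}
\right.
\end{equation}
Both $u_0$ and $F$ are divergence-free and independent of $\nu$. The case $\nu=0$ gives the Euler equations. If $\nu>0$, $u_0\in L^2$ and $F\in L^1((0,1);L^2)$, then \eqref{NS} has a unique solution in $C([0,1];L^2)\cap L^2((0,1);H^1)$. With $\omega^\nu=\curl u^\nu$, it satisfies
\begin{equation}\label{energy}
\|u^\nu(t)\|^2+2\nu\int_0^t\|\omega^\nu\|^2\dd t'=\|u_0\|^2+2\int_0^t\langle F,u^\nu\rangle\dd t'.
\end{equation}
In particular $\|u^\nu(t)\|\le\|u_0\|+\|F\|_1$.

We will use the {\em classical inviscid limit}: if the datum and the force are smooth, on a compact time interval, then the solution exists and is smooth for each $\nu\ge0$, and $u^\nu\to u^0$ in $H^k$ as $\nu\to0$, uniformly in time, for every $k$. This follows from the energy method, see \cite[Chapter 3]{MB}. By the equation, $\partial_tu^\nu\to\partial_tu^0$ in the same sense.

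The following terminology is that of \cite{JLLN}, specialized to fixed data. It differs from that of \cite{LN} in that strong continuity in time is not required.

\begin{definition}\label{def}
A divergence-free field $u\in L^\infty((0,1);L^2)$ is a {\em weak solution} of the Euler equations if
\[
\int_0^1\int_{\T^2}\big(u\cdot\partial_t\varphi+u\otimes u:\nabla\varphi+F\cdot\varphi\big)\dd x\dd t+\langle u_0,\varphi(0)\rangle=0
\]
for all divergence-free $\varphi\in C^\infty_c([0,1)\times\T^2)$. It is {\em physically realizable} if it is the weak-$\ast$ limit in $L^\infty((0,1);L^2)$ of $u^{\nu_n}$, for some positive $\nu_n\to0$. It is {\em energy balanced} if
\[
\|u(t)\|^2=\|u_0\|^2+2\int_0^t\langle F,u\rangle\dd t'\quad\text{for almost every }t.
\]
The sequence $u^{\nu_n}$ exhibits {\em anomalous dissipation} if $\liminf_n\nu_n\int_0^1\|\omega^{\nu_n}\|^2\dd t>0$.
\end{definition}

Two facts hold when $F\in L^2((0,1);L^2)$. The first is the main theorem of \cite{JLLN}: a physically realizable solution is energy balanced if and only if $u^{\nu_n}\to u$ strongly in $L^2((0,1);L^2)$. The second is a simple consequence of the enstrophy inequality used there, which we record for comparison.

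\begin{proposition}\label{positive}
If $u_0\in H^1$ and $F\in L^2((0,1);L^2)$, then $\nu\int_0^1\|\omega^\nu\|^2\dd t\to0$ as $\nu\to0$.
\end{proposition}

\begin{proof}
Given $\eps>0$, write $F=F_1+F_2$ with $F_1$ smooth and $\|F_2\|_2\le\eps$. Multiply the vorticity equation by $\omega^\nu$, integrate the term containing $F_2$ by parts and use Young's inequality, to obtain
\[
\frac{\mathrm d}{\mathrm dt}\|\omega^\nu\|^2\le\|\omega^\nu\|^2+\|\curl F_1\|^2+\frac1{2\nu}\|F_2\|^2.
\]
By Gronwall's lemma, $\limsup_{\nu\to0}\sup_t\nu\|\omega^\nu(t)\|^2\le2\eps^2$.
\end{proof}

Our main result is that both facts fail for every $q<2$.

\begin{theorem}\label{main}
Let $u_0$ be a smooth divergence-free vector field on $\T^2$. There exist a divergence-free force
\[
F\in\bigcap_{1\le q<2}L^q((0,1);L^2(\T^2)),
\]
smooth on $([0,1]\setminus\{\frac12\})\times\T^2$, and positive viscosities $\nu_n\to0$, such that the solutions of \eqref{NS} have the following properties.
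\begin{enumerate}
\item They exhibit anomalous dissipation:
\[
\lim_{n\to\infty}2\nu_n\int_0^t\|\omega^{\nu_n}\|^2\dd t'=
\begin{cases}0,&0\le t<\frac12,\\[2pt] \frac13,&\frac12<t\le1.\end{cases}
\]
\item They converge in $L^2(\T^2)$, uniformly on compact subsets of $[0,1]\setminus\{\frac12\}$, and hence strongly in $L^r((0,1);L^2)$ for all $r<\infty$. The limit $u$ is a physically realizable weak solution which is not energy balanced. In fact,
\[
\lim_{t\uparrow1/2}\|u(t)\|^2=\frac13,\qquad \lim_{t\downarrow1/2}\|u(t)\|^2=0.
\]
\end{enumerate}
Moreover, given $1\le q_0<2$ and $\eps_0>0$, there is a smooth $u_0$ for which $F$ can be chosen with $\|F\|_{q_0}\le\eps_0$.
\end{theorem}

\begin{remark}
In the last assertion $|\,\|u_0\|-3^{-1/2}|\le\eps_0$. Thus the dissipated energy comes from the initial velocity, and the work of the force is as small as we please. Adding a zero third component to $u_0$, $F$ and $u^{\nu_n}$ gives Leray--Hopf solutions on $\T^3$ with the same properties.
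\end{remark}

\section{Proof of Theorem \ref{main}}

We first describe the plan. Before time $\frac12$, the force drives the inviscid flow through a sequence of ever finer shear flows, of nearly equal energy. The force which leads from the $n$-th shear to the next is, apart from a harmless shear component, so oscillatory that the fluid with viscosity $\nu_n$ does not respond to it. That fluid remains near the $n$-th shear. After time $\frac12$, on an interval $J_n$, a force adapted to $\nu_n$ carries its energy to the dissipation scale. The fine shears are very sensitive to perturbations, so these adapted forces must not interfere with one another. For this reason the intervals occur in reverse order. The forces on $J_m$, $m>n$, come first, but they are chosen after $\nu_n$ and are negligible. Those on $J_m$, $m<n$, act only when the dissipation is over.

By a {\em flow} we mean a smooth divergence-free field $v$ on $I\times\T^2$, where $I$ is a compact interval. If $\PP$ denotes the Leray projector, then $v$ solves the equations with viscosity $\nu\ge0$ and force
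\[
\cF_\nu(v)\equiv\partial_tv+\PP[(v\cdot\nabla)v]-\nu\Delta v .
\]
A flow {\em joins} $v_0$ to $v_1$ if it equals $v_0$ for all times near the left endpoint of $I$, and $v_1$ for all times near the right endpoint.

For $\xi\in\Z^2\setminus\{0\}$ let $\xi^\perp=(\xi_2,-\xi_1)$. To a function $W$ on $\T$, possibly depending on time, we associate the shear
\[
W[\xi](x)=W(\xi\cdot x)\,\frac{\xi^\perp}{|\xi|}.
\]
Then $\|W[\xi]\|=\|W\|$ and, for smooth $W=W(y,t)$,
\begin{equation}\label{shear}
\cF_\nu(W[\xi])=(W_t-\nu|\xi|^2W_{yy})[\xi].
\end{equation}
A {\em profile} is a smooth function on $\T$ with mean zero. Our profiles will be close to the sawtooth $S(y)=y$, $|y|<1$, for which $\|S\|^2=\frac13$.

We need the usual stability estimate.

\begin{lemma}\label{stab}
Let $v$ be a flow on $I$ and let $\nu\ge0$. Let $u$ be the solution with viscosity $\nu$, the same initial value as $v$, and force $\cF_\nu(v)+h_1+h_2$. Here $h_1\in L^1(I;L^2)$ and $h_2$ is smooth; if $\nu=0$ we assume that $h_1$ is smooth and $h_2=0$. Then
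\[
\sup_I\|u-v\|\le C(v,\nu)\big(\|h_1\|_1+\|h_2\|_{L^2(I;H^{-1})}\big).
\]
\end{lemma}

\begin{proof}
The difference $\psi=u-v$ satisfies
\[
\frac12\frac{\mathrm d}{\mathrm dt}\|\psi\|^2+\nu\|\nabla\psi\|^2\le\|\nabla v\|_{L^\infty}\|\psi\|^2+\|h_1\|\|\psi\|+\|h_2\|_{H^{-1}}\|\psi\|_{H^1}.
\]
If $\nu>0$, the last term is at most $\nu\|\psi\|_{H^1}^2+\|h_2\|^2_{H^{-1}}/(4\nu)$. With $M=\sup_I\|\psi\|$, Gronwall's lemma gives $M^2\le C(M\|h_1\|_1+\|h_2\|^2_{L^2(I;H^{-1})})$, and the estimate follows.
\end{proof}

Next we introduce the flows which transfer energy. A {\em pattern} on $[0,\sigma]$ is a triple of smooth functions $\Phi(y,s)$, $V(y,\theta,s)$, $\Theta(y,\theta,s)$, $0\le s\le\sigma$, such that $\Phi-y$, $V$ and $\Theta$ are $2$-periodic in $y$ and $\theta$, and
\[
V_y+\Theta_\theta=0,\qquad\int_\T V\dd\theta=0.
\]
To a pattern we associate
\[
D=\partial_s+V\partial_y+\Theta\partial_\theta,\qquad w=D\Phi=\Phi_s+V\Phi_y .
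\]
Given $\xi\in\Z^2\setminus\{0\}$ and positive integers $N,\lambda$, put $\e_1=\xi^\perp/|\xi|$, $\e_2=\xi/|\xi|$ and $\Lambda=N/|\xi|$. We regard functions of $(y,\theta,s)$ as functions of $(x,t)$, $0\le t\le\sigma\Lambda$, through
\begin{equation}\label{subst}
y=\xi\cdot x,\qquad s=\sigma-\frac t\Lambda,\qquad\theta=\lambda\big(\xi^\perp\cdot x+N\Phi(y,s)\big).
\end{equation}
Note that $s$ runs backwards. Define
\begin{equation}\label{ansatz}
v^\lambda=\Big(w-\frac{\Theta}{\lambda N}\Big)\e_1-\frac VN\,\e_2 .
\end{equation}

\begin{lemma}\label{exact}
The field $v^\lambda$ is a flow, and
\begin{equation}\label{accel}
\partial_tv^\lambda+(v^\lambda\cdot\nabla)v^\lambda=-\frac1\Lambda\Big[\Big(Dw-\frac{D\Theta}{\lambda N}\Big)\e_1-\frac{DV}N\,\e_2\Big].
\end{equation}
The substitution \eqref{subst} preserves $L^2(\T^2)$-norms at each time, and so it multiplies $\|\cdot\|_q$ by $\Lambda^{1/q}$.
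\end{lemma}

\begin{proof}
At a fixed time, $x\mapsto(y,\theta)$ is the composition of $x\mapsto(\xi\cdot x,\xi^\perp\cdot x)$ and $(y,X)\mapsto(y,\lambda(X+N\Phi(y,s)))$. Both are well-defined, measure-preserving maps of $\T^2$. Next,
\[
\nabla y=|\xi|\e_2,\qquad\nabla\theta=\lambda|\xi|(\e_1+N\Phi_y\e_2),\qquad\partial_t\theta=-\lambda|\xi|\Phi_s .
\]
Since $w_\theta=V_\theta\Phi_y$, we have
\[
|\xi|^{-1}\dv v^\lambda=\lambda V_\theta\Phi_y-\frac{\Theta_\theta}N-\frac{V_y}N-\lambda\Phi_yV_\theta=0.
\]
The operator $\partial_t+v^\lambda\cdot\nabla$ sends $s$, $y$ and $\theta$ to $-1/\Lambda$, $-V/\Lambda$ and $-\Theta/\Lambda$, respectively. It therefore acts as $-\Lambda^{-1}D$, which gives \eqref{accel}.
\end{proof}

When $N$ and $\lambda$ are large, the acceleration is governed by $Dw$, and the viscous term by $\Phi_y^2w_{\theta\theta}$. The next proposition provides a pattern for which both are of the right size. It is the core of the proof.

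For $0<\beta<\frac12$, let $Z$ be the $2$-periodic function which increases linearly from $-1$ to $1$ on $[-1+\beta,1-\beta]$ and decreases linearly from $1$ to $-1$ on $[1-\beta,1+\beta]$. Then $Z\to S$ in $L^2$ as $\beta\to0$.

\begin{proposition}\label{pattern}
Let $1\le q<2$ and $0<\beta<\frac12$. There exists $C=C(q,\beta)$ such that, for each $K\ge3$, there is a pattern on $[0,3K]$ with the following properties:
\begin{enumerate}
\item[(a)] near $s=0$ we have $\Phi=y$, $\Theta=0$ and $V=W(\theta)$, where $W$ is a profile with $\|W-Z\|\le CK^{-1}$;
\item[(b)] near $s=3K$ we have $V=\Theta=0$ and $\Phi_s=U(y)$, where $U$ is a profile with $\|U-S\|\le CK^{-1/2}$;
\item[(c)] $\|Dw\|_q\le CK^{1/q-2}$;
\item[(d)] $\|\Phi_y^2w_{\theta\theta}\|_q\le CK^{1/q+1}$.
\end{enumerate}
\end{proposition}

\begin{proof}
We divide the proof in five steps. Constants depend only on $q$ and $\beta$. Fix a smooth nondecreasing function $\zeta$, with $\zeta=0$ on $(-\infty,1]$ and $\zeta=1$ on $[2,\infty)$.

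We start with the dependence on $\theta$. The integral of $Z$ between consecutive corners is zero, so $Z$ has a periodic primitive $P$ vanishing at all corners. Between corners $Z^2-2PZ'$ has zero derivative, and hence
\begin{equation}\label{triangle}
Z^2-2PZ'=1.
\end{equation}
Let $\rho\ge0$ be an even mollifier supported in $[-1,1]$. Let $Z_\delta$ and $P_\delta$ be the mollifications of $Z$ and $P$ at scale $\delta$, and set $Q_\delta=Z_\delta^2-2P_\delta Z_\delta'-1$.

\begin{step}\label{s1}
For $0<\delta\le1$, the functions $Z_\delta$, $Z'_\delta$ and $P_\delta$ are bounded by $C$, and
\[
\|Z_\delta-Z\|\le C\delta,\quad\|Z_\delta''\|\le C\delta^{-1/2},\quad\|\partial_\delta Z_\delta\|\le C\delta^{1/2},\quad\|Q_\delta\|\le C\delta^{3/2}.
\]
\end{step}

\noindent{\it Proof of Step \ref{s1}:}
The function $Z$ is Lipschitz, and $Z''$ consists of two Dirac masses per period. This gives the uniform bounds and the first two estimates. Let $E$ be the $\delta$-neighborhood of the corners. The function $\partial_\delta Z_\delta(\theta)=-\int r\rho(r)Z'(\theta-\delta r)\dd r$ is bounded and vanishes outside $E$, which gives the third estimate. Outside $E$ we have $Z_\delta=Z$ and $|P_\delta-P|\le C\delta^2$, so $|Q_\delta|\le C\delta^2$ by \eqref{triangle}. In $E$ we have $|Z_\delta^2-1|+|P_\delta|\le C\delta$, so $|Q_\delta|\le C\delta$. The last estimate follows.

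\medskip

We let the mollification scale depend on $s$:
\[
\delta=\delta(s)=\frac{1+s\zeta(s)}{4K},\qquad0\le s\le3K.
\]
Then $\delta\le1$, and $\delta$ is comparable to $(1+s)/K$. Also $|\delta'|\le C/K$, and $\delta'=0$ on $[0,1]$. We look for a pattern of the form
\begin{equation}\label{VT}
V=B(y,s)\,Z_\delta(\theta),\qquad\Theta=-B_y(y,s)\,P_\delta(\theta),
\end{equation}
for which $V_y+\Theta_\theta=0$ and $\int V\dd\theta=0$ hold automatically. With $A=B\Phi_y$ we have $w=\Phi_s+AZ_\delta$, and
\begin{equation}\label{Dw}
\begin{gathered}
Dw=R+A\,\delta'\,\partial_\delta Z_\delta,\\
R=\Phi_{ss}+(A_s+B\Phi_{sy})Z_\delta+BA_yZ_\delta^2-AB_yP_\delta Z_\delta' .
\end{gathered}
\end{equation}
Until Step \ref{s5}, $\Phi$ will be only $C^{1,1}$ and $B$ only Lipschitz, and \eqref{Dw} is understood almost everywhere.

They will be truncations of an explicit solution, which describes a slab of gas with adiabatic exponent $3$ expanding into vacuum. For $|y|<1$ and $s>0$ let
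\[
d=1-|y|,\qquad a=\min\Big\{1,\frac1s,\sqrt{\frac ds}\Big\},\qquad\phi(y,s)=\int_0^y\frac{\dd y'}{a(y',s)} .
\]
We call $\{d<\min(s,1/s)\}$ the {\em fan}.

\begin{step}\label{s2}
The functions $a$, $\phi_y$ and $\phi_s$ are locally Lipschitz in $\{|y|<1,\ s>0\}$. Almost everywhere,
\begin{gather}
\phi_{ss}+a^2a_y=0,\qquad a_s+a^2\phi_{sy}=0,\label{gas}\\
|\phi_{ss}|+a^2|a_y|+|a_s|+a^2|\phi_{sy}|\le\frac{2a}s .\label{gasbd}
\end{gather}
\end{step}

\noindent{\it Proof of Step \ref{s2}:}
Since $\phi$ is odd in $y$, we may take $y\ge0$. Integration gives
\[
\begin{array}{llll}
\text{in the fan:}&a=\sqrt{d/s},\quad&\phi=1+s-2\sqrt{sd},\quad&\phi_s=1-a;\\
\text{outside the fan, }s\le1:\quad&a=1,&\phi=y,&\phi_s=0;\\
\text{outside the fan, }s\ge1:&a=1/s,&\phi=sy,&\phi_s=y.
\end{array}
\]
These expressions agree on the boundary of the fan, which proves the regularity. In the fan we have
\[
\phi_{ss}=-a_s=-a^2a_y=a^2\phi_{sy}=\frac a{2s}.
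\]
Outside the fan, \eqref{gas} and \eqref{gasbd} are immediate.

\medskip

Now let $\eta=K^{-4q/(2-q)}$, so that
\begin{equation}\label{eta}
\eta^{1/q-1/2}=K^{-2},\qquad\eta\le\frac1{27K},\qquad\log\frac1\eta\le CK.
\end{equation}
Put $\chi(s)=\zeta(s/(4\eta))$ and $b(y,s)=\zeta(d/(2\eta))\,(1-\zeta(s/K))$, and define
\[
\Phi=y+\chi(s)\,\zeta(d/\eta)\,(\phi-y),\qquad B=1-\chi(s)+\chi(s)\,b\,a^2 .
\]
For $s\le4\eta$ we have $\Phi=y$ and $B=1$, and we use these formulas for $s\le 0$ as well. For $s\ge2K$ we have $B=0$. Near $y=\pm1$, the function $\Phi-y$ vanishes and $B$ does not depend on $y$. Hence both extend periodically in $y$, with $\Phi\in C^{1,1}$ and $B$ Lipschitz on bounded sets.

\begin{step}\label{s3}
For almost every $s\in(0,3K)$,
\begin{equation}\label{residual}
\|Dw(s)\|\le CK^{-3/2}s^{-1/2}+C\eta s^{-3/2}\mathbf 1_{\{s\ge4\eta\}} .
\end{equation}
Consequently {\rm(c)} holds.
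\end{step}

\noindent{\it Proof of Step \ref{s3}:}
For $s\le4\eta$ we have $Dw=0$.

Let $4\eta\le s\le8\eta$, so that $\delta'=0$. Where $d\ge s$ we have $\Phi=y$ and $B=1$, so $R=0$. Where $d\le s$ we have $\phi-y=\sgn(y)(\sqrt s-\sqrt d)^2$ and $a^2=d/s$. On this set, therefore,
\[
\Phi-y=\sgn(y)\,\eta\,G_1(d/\eta,s/\eta),\qquad B=G_2(d/\eta,s/\eta),
\]
where $G_1$ and $G_2$ are smooth on $[0,8]\times[4,8]$ and depend only on $\zeta$. It follows that $|\Phi_y|+|B|\le C$ and $|R|\le C/\eta$. The set has measure at most $8\eta$, so $\|R(s)\|\le C\eta^{-1/2}\le C\eta s^{-3/2}$.

Let $s\ge8\eta$. Then $\Phi_{ss}=\zeta(d/\eta)\phi_{ss}$ and $B=ba^2$. On the support of $b$ we have $\Phi=\phi$, so $A=ba$. Since $a^2\le d/s$, we have $|b_s|+a^2|b_y|\le C/s$. Together with \eqref{gasbd}, this bounds each term of $R$, and gives
\begin{equation}\label{crude}
|R|\le Ca/s.
\end{equation}
We distinguish three regions.
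\begin{itemize}
\item Where $d\le4\eta$ we have $a\le2\sqrt{\eta/s}$. By \eqref{crude}, this region contributes at most $C\eta s^{-3/2}$ to $\|R(s)\|$.
\item If $K\le s\le3K$ then $a\le1/K$, and \eqref{crude} gives $|R|\le CK^{-2}\le CK^{-3/2}s^{-1/2}$.
\item Where $d\ge4\eta$ and $s\le K$ we have $\Phi=\phi$, $A=a$ and $B=a^2$. By \eqref{gas},
\[
R=\phi_{ss}+a^2a_y\,(Z_\delta^2-2P_\delta Z_\delta')=a^2a_yQ_\delta .
\]
This vanishes outside the fan, whose section at time $s$ has measure $\min(s,1/s)$. By \eqref{gasbd} and Step \ref{s1}, the contribution to $\|R(s)\|$ is at most $Cs^{-1/2}K^{-3/2}$ if $s\le1$, and at most $Cs^{-5/2}(s/K)^{3/2}$ if $s\ge1$.
\end{itemize}
The term $A\delta'\partial_\delta Z_\delta$ is present only for $s\ge1$. There $|A|\le1/s$, so its norm is at most $Cs^{-1}K^{-1}(s/K)^{1/2}$. This proves \eqref{residual}. Since $1\le q<2$, integration yields
\[
\|Dw\|_q\le CK^{1/q-2}+C\eta^{1/q-1/2},
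\]
and (c) follows from \eqref{eta}.

\begin{step}\label{s4}
We have $\|\Phi_y^2w_{\theta\theta}(s)\|\le CK$ for $0\le s\le3K$. Consequently {\rm(d)} holds.
\end{step}

\noindent{\it Proof of Step \ref{s4}:}
We have $\Phi_y^2w_{\theta\theta}=\Phi_y^3B\,Z_\delta''$. The factor $\Phi_y^3B$ is bounded for $s\le8\eta$, and equals $b/a$ for $s\ge8\eta$. Now $a^{-2}\le1+s^2+s/d$, and $b=0$ for $d\le2\eta$. By \eqref{eta},
\[
\|\Phi_y^3B\|^2\le C\big(1+s^2+s\log(1/\eta)\big)\le CK(1+s).
\]
By Step \ref{s1}, $\|Z_\delta''\|^2\le CK/(1+s)$. We multiply the two bounds.

\begin{step}\label{s5}
The functions $\Phi$ and $B$ can be replaced by smooth ones for which {\rm(a)--(d)} hold.
\end{step}

\noindent{\it Proof of Step \ref{s5}:}
The function $\Phi_s(\cdot,3K)=\zeta(d/\eta)\phi_s(\cdot,3K)$ is bounded by $1$, and it equals $y$ where $d\ge1/(3K)$. Hence
\begin{equation}\label{end}
\|\Phi_s(\cdot,3K)-S\|\le CK^{-1/2}.
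\end{equation}
Mollify $\Phi-y$ and $B$ in $(y,s)$, with a kernel which is even in $y$ and has radius less than $\eta$. Define $V$ and $\Theta$ by \eqref{VT}. As the radius tends to zero, $\nabla\Phi$ and $B$ converge uniformly, while $\nabla^2\Phi$ and $\nabla B$ converge boundedly almost everywhere. By \eqref{Dw} and dominated convergence, (c), (d) and \eqref{end} persist for a small enough radius, with $C$ doubled. Property (a) holds with $W=Z_{\delta(0)}$.

On $[5K/2,3K]$ we still have $B=0$, so $Dw=\Phi_{ss}$ there. Multiply $\Phi_{ss}$ by a cutoff in $s$, with values in $[0,1]$, equal to $1$ near $5K/2$ and to $0$ near $3K$. Redefine $\Phi$ by integrating twice from $s=5K/2$. This does not increase $|Dw|$ and does not affect (d). By (c) and H\"older's inequality, it changes $\Phi_s(\cdot,3K)$ by at most $\|Dw\|_1\le C/K$ in $L^2$. Finally, $\Phi$ is still odd in $y$, so $U=\Phi_s(\cdot,3K)$ has mean zero. This proves (b), and concludes the proof of Proposition \ref{pattern}.
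\end{proof}

We now use this pattern in two ways: to refine a shear in the inviscid flow, and to dissipate it in a viscous one.

\begin{proposition}\label{transfer}
There is an absolute constant $C_0$ with the following property. Let $1\le q<2$ and $\gamma,\ell\in(0,1]$. Then there exist $\kappa>0$ and a profile $U$, with $\|U-S\|\le\gamma\ell$, such that both assertions below hold for every $\xi\in\Z^2$ with $|\xi|\ge\kappa$.
\begin{enumerate}
\item[(i)] There is a smooth function $\bar f$ on $\T\times[0,\ell]$, vanishing near $t=0$ and $t=\ell$, with $\|\bar f\|_1\le\gamma\ell$, for which the following holds. For every profile $U^+$ with $\|U^+-S\|\le\gamma\ell$, there are $\xi^j\in\Z^2$ with $|\xi^j|\to\infty$, and flows $v^j$ on $[0,\ell]$ joining $U[\xi]$ to $U^+[\xi^j]$, such that
\[
\|\cF_0(v^j)\|_q\le C_0\gamma,\qquad\cF_0(v^j)\to\bar f[\xi]\ \text{ in }L^2((0,\ell);H^{-1}).
\]
\item[(ii)] There are positive $\nu^j\to0$, and flows $\tilde v^j$ on $[0,\ell]$ joining $U[\xi]$ to $0$, such that
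\[
\|\cF_{\nu^j}(\tilde v^j)\|_q\le C_0\gamma .
\]
\end{enumerate}
\end{proposition}

\begin{proof}
Choose $\mu\ge1$ with $e^{-\pi^2\mu\ell/4}\le\gamma\ell$, and set $\eps=\gamma\ell/(4\mu)$. Choose $\beta$ with $\|Z-S\|\le\eps/2$, and let $C$ be the constant in Proposition \ref{pattern}. Since $q<2$, we can choose $K\ge3$ such that
\begin{equation}\label{K}
6K^{-2}\le\eps,\qquad CK^{-1/2}\le\frac\eps4,\qquad CK^{1-2/q}\le\frac\eps4 .
\end{equation}
Fix the corresponding pattern, with its profiles $U$ and $W$. Below, $C_K$ denotes constants which depend on the pattern, but not on $\xi$, $N$ or $\lambda$.

For $|\xi|\ge K^3$ let $N=\lceil K^{-3}|\xi|\rceil$, so that $K^{-3}\le\Lambda\le2K^{-3}$. The flows $v^\lambda$ in \eqref{ansatz} are defined on $[0,\tau]$, where $\tau=3K\Lambda\le\eps\le\ell/4$. Near $t=0$ we have $v^\lambda=U[\xi]$, by (b). Let $\hat\xi=\xi^\perp+N\xi$. Near $t=\tau$, (a) gives $\theta=\lambda\hat\xi\cdot x$ and
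\[
v^\lambda=W(\theta)\,(\e_1-N^{-1}\e_2)=\hat W[\lambda\hat\xi],\qquad\hat W=\sqrt{1+N^{-2}}\;W .
\]
By Lemma \ref{exact} and (c),
\[
\limsup_{\lambda\to\infty}\|\cF_0(v^\lambda)\|_q\le\Lambda^{1/q-1}\Big(\|Dw\|_q+\frac{\|DV\|_q}N\Big)\le CK^{1-2/q}+\frac{C_K}N .
\]
Also, for fixed $\xi$, uniformly in $(x,t)$,
\[
\Delta v^\lambda=\lambda^2|\xi|^2(1+N^2\Phi_y^2)\,(w_{\theta\theta}\e_1-N^{-1}V_{\theta\theta}\e_2)+O(\lambda).
\]
Since $|\hat\xi|^2=(1+N^2)|\xi|^2$, it follows from (d) that
\[
\limsup_{\lambda\to\infty}\frac{\|\Delta v^\lambda\|_q}{|\lambda\hat\xi|^2}\le\Lambda^{1/q}\|\Phi_y^2w_{\theta\theta}\|_q+\frac{C_K}N\le2CK^{1-2/q}+\frac{C_K}N .
\]
Now $N\to\infty$ as $|\xi|\to\infty$. In view of \eqref{K}, we can fix $\kappa\ge K^3$ such that, whenever $|\xi|\ge\kappa$, we have $\|\hat W-S\|\le\eps$ and, for all large $\lambda$,
\begin{equation}\label{small}
\|\cF_0(v^\lambda)\|_q\le\eps,\qquad\|\Delta v^\lambda\|_q\le\eps|\lambda\hat\xi|^2 .
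\end{equation}
Fix such a $\xi$. The index $j$ will range over these large values of $\lambda$.

\medskip

We prove (i). Up to an error which is uniformly $O(1/\lambda)$, the right-hand side of \eqref{accel} equals
\[
h=-\Lambda^{-1}\big(Dw\,\e_1-N^{-1}DV\,\e_2\big).
\]
Write $h=\bar f\e_1+\bar g\e_2+H_\theta$, where $\bar f$ and $\bar g$ are the averages in $\theta$ of the components of $h$, and $H(y,\theta,s)$ is smooth and periodic. After the substitution \eqref{subst} we have $H_\theta=(\lambda|\xi|)^{-1}(\e_1\cdot\nabla)H$, which is $O(1/\lambda)$ in $L^2((0,\tau);H^{-1})$. Since $V_y+\Theta_\theta=0$,
\[
\int_{\T^2}DV\dd y\dd\theta=\frac{\mathrm d}{\mathrm ds}\int_{\T^2}V\dd y\dd\theta=0 .
\]
Thus $\bar g$ has mean zero in $y$, and $\bar g\e_2$ is a gradient. Applying $\PP$, we find that $\cF_0(v^\lambda)\to\bar f[\xi]$ in $L^2((0,\tau);H^{-1})$. The function $\bar f$ vanishes near $t=0$ and $t=\tau$, and we extend it by zero. Moreover, $\|\bar f\|_1\le\Lambda^{1/q-1}\|Dw\|_q\le\eps$.

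On $[\tau,\ell]$ we continue $v^\lambda$ by
\[
\big(\hat W+\chi_1(t)(U^+-\hat W)\big)[\lambda\hat\xi],
\]
where $\chi_1$ is smooth, vanishes near $\tau$, equals $1$ near $\ell$, and satisfies $|\chi_1'|\le2/\ell$. By \eqref{shear}, the force on this interval is $\chi_1'(U^+-\hat W)[\lambda\hat\xi]$. Its norm is at most $4\gamma$. It tends to zero in $L^2((\tau,\ell);H^{-1})$, because $U^+-\hat W$ has mean zero. This proves (i), with $\xi^j=\lambda\hat\xi$.

\medskip

We prove (ii). Let $\nu=\mu/|\lambda\hat\xi|^2$. On $[0,\tau]$ we use $v^\lambda$ again, and \eqref{small} gives
\[
\|\cF_\nu(v^\lambda)\|_q\le\eps(1+\mu)\le\gamma .
\]
Choose $0<\tau'\le\ell/4$ with $\mu\|\hat W''\|(\tau')^{1/q}\le\gamma$. Let $r$ be smooth on $[\tau,\ell]$, zero near $\tau$, with $0\le r'\le1$, and with $r'=1$ on $[\tau+\tau',\ell]$. Put
\[
Y(t)=e^{\mu r(t)\partial_y^2}\,\hat W .
\]
For $t\ge3\ell/4$ we have $r(t)\ge\ell/4$, and so $\|Y(t)\|\le e^{-\pi^2\mu\ell/4}\|\hat W\|\le2\gamma\ell$. Let $\chi_2$ be smooth, equal to $1$ for $t\le3\ell/4$, zero near $\ell$, with $|\chi_2'|\le5/\ell$. On $[\tau,\ell]$ we continue $v^\lambda$ by $(\chi_2Y)[\lambda\hat\xi]$. By \eqref{shear}, the force on this interval is
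\[
\big(\mu(r'-1)Y_{yy}+\chi_2'Y\big)[\lambda\hat\xi],
\]
and its norm is at most $11\gamma$. Both assertions therefore hold with $C_0=12$.
\end{proof}

It remains to assemble these pieces into a single force.

\begin{proof}[Proof of Theorem \ref{main}]
Fix exponents $q_0\le q_1\le q_2\le\dots$ in $[1,2)$, with $q_n\to2$. For $n\ge0$ let
\[
\ell_n=2^{-n-2},\qquad t_n=\tfrac12-2\ell_n,\qquad T_n=\tfrac12+2\ell_n .
\]
For $n\ge1$ let $I_n=[t_n,t_{n+1}]$ and $J_n=[T_n,T_{n-1}]$, of lengths $\ell_n$ and $2\ell_n$. We will choose numbers $\gamma_n\in(0,1]$, with $\gamma_{n+1}\le\gamma_n/2$. We denote by $\kappa_n$ and $U_n$ the objects given by Proposition \ref{transfer} for $(q_n,\gamma_n,\ell_n)$, and we apply that proposition on translated time intervals. We construct wave vectors $\xi_n$, viscosities $\nu_n$, and smooth forces $f_n$ and $g_n$, supported in the interiors of $I_n$ and $J_n$ respectively, such that
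\begin{equation}\label{sizes}
\|f_n\|_{q_n}+\|g_n\|_{q_n}\le C_1\gamma_n,
\end{equation}
where $C_1$ is an absolute constant.

To begin, take any $\gamma_1\in(0,1]$ and any $\xi_1$ with $|\xi_1|\ge\kappa_1$. Let $u$ be a flow on $[0,t_1]$ joining $u_0$ to $U_1[\xi_1]$, and let $f_0=\cF_0(u)$, extended by zero.

Suppose that $\gamma_n$ and $\xi_n$, with $|\xi_n|\ge\kappa_n$, have been chosen, together with $f_0,\dots,f_{n-1}$ and $g_1,\dots,g_{n-1}$. Suppose also that the Euler solution $u$ with datum $u_0$ and force $\sum_{m<n}f_m$ equals $U_n[\xi_n]$ near $t_n$. Let $\bar f_n$ be the function on $\T\times I_n$ given by Proposition \ref{transfer}(i) for $\xi=\xi_n$, extended by zero. Whenever $g_1,\dots,g_k$ are defined, we write $z_k$ for the Euler solution on $[\frac12,1]$ with $z_k(\frac12)=0$ and force $\sum_{m\le k}g_m$; thus $z_0=0$. Note that $z_k=0$ on $[\frac12,T_k]$. We make three choices, in the following order.

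\medskip

\noindent{\it Choice of $\nu_n$ and $g_n$.}
For $\nu\ge0$ let $\bar u^\nu$ be the solution on $[0,1]$ with viscosity $\nu$, datum $u_0$ and smooth force $\sum_{m<n}f_m+\bar f_n[\xi_n]$. By \eqref{shear},
\[
\bar u^0(t)=\tilde U_n[\xi_n]\quad\text{for }t\ge t_{n+1},\qquad\tilde U_n=U_n+\int_{I_n}\bar f_n\dd t,
\]
and $\|\tilde U_n-U_n\|\le\gamma_n\ell_n$. Let $\nu^j$ and $\tilde v^j$ be given by Proposition \ref{transfer}(ii), for $\xi=\xi_n$, on the interval $[T_n+\ell_n,T_{n-1}]$. Let $\chi_3$ be smooth, zero near $T_n$, equal to $1$ near $T_n+\ell_n$, with $|\chi_3'|\le2/\ell_n$. Define
\[
u_*^j=\begin{cases}
\bar u^{\nu^j}&\text{on }[0,T_n],\\
(1-\chi_3)\,\bar u^{\nu^j}+\chi_3\,U_n[\xi_n]&\text{on }[T_n,T_n+\ell_n],\\
\tilde v^j&\text{on }[T_n+\ell_n,T_{n-1}].
\end{cases}
\]
On $[T_{n-1},1]$ let $u_*^j$ be the solution with viscosity $\nu^j$ and force $\sum_{m<n}g_m$ which starts from zero. Then $u_*^j$ is a flow on $[0,1]$, and $\cF_{\nu^j}(u_*^j)$ vanishes near both endpoints of $J_n$.

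Let $j\to\infty$. By the classical inviscid limit,
\begin{align*}
\cF_{\nu^j}(u_*^j)&\to\chi_3'\,(U_n-\tilde U_n)[\xi_n]&&\text{in }C([T_n,T_n+\ell_n];L^2),\\
u_*^j&\to z_{n-1}&&\text{in }C([T_{n-1},1];L^2).
\end{align*}
The first limit has norm at most $2\gamma_n$. We fix a large $j$, set $\nu_n=\nu^j$ and $u_n=u_*^j$, and let $g_n$ be the restriction of $\cF_{\nu_n}(u_n)$ to $J_n$. In this way we arrange that $\nu_n\le2^{-n}$, that $\|g_n\|_{q_n}\le(C_0+3)\gamma_n$, and that
\begin{equation}\label{after}
\sup_{[T_{n-1},1]}\|u_n-z_{n-1}\|\le2^{-n}.
\end{equation}
By construction $u_n(0)=u_0$ and, on $[0,1]$,
\begin{equation}\label{refforce}
\cF_{\nu_n}(u_n)=\sum_{m<n}f_m+\bar f_n[\xi_n]+\sum_{m\le n}g_m .
\end{equation}

\noindent{\it Choice of $\gamma_{n+1}$.}
Let $M_n$ be the larger of the constants $C(u_n,\nu_n)$ and $C(z_n,0)$ of Lemma \ref{stab}. Choose $0<\gamma_{n+1}\le\gamma_n/2$ such that
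\begin{equation}\label{gamma}
M_n\gamma_{n+1}\le2^{-n}.
\end{equation}
This determines $\kappa_{n+1}$ and $U_{n+1}$, and $\|U_{n+1}-S\|\le\gamma_n\ell_n$.

\medskip

\noindent{\it Choice of $f_n$ and $\xi_{n+1}$.}
Apply Proposition \ref{transfer}(i) on $I_n$, with $U^+=U_{n+1}$. Recall that $\bar f_n$ does not depend on $U^+$. We continue $u$ by $v^j$, and set $f_n=\cF_0(v^j)$ and $\xi_{n+1}=\xi^j$, where $j$ is so large that $|\xi_{n+1}|\ge\kappa_{n+1}$ and
\begin{equation}\label{invisible}
M_n\,\|f_n-\bar f_n[\xi_n]\|_{L^2(I_n;H^{-1})}\le2^{-n}.
\end{equation}
Then \eqref{sizes} holds with $C_1=2C_0+3$, and $u=U_{n+1}[\xi_{n+1}]$ near $t_{n+1}$. This completes the induction.

\medskip

Define
\[
F=f_0+\sum_{n\ge1}(f_n+g_n).
\]
The sum is locally finite away from $t=\frac12$, so $F$ is smooth there. By \eqref{sizes}, and since $q_n\to2$, it converges in $L^q((0,1);L^2)$ for every $q<2$. If $u_0=U_1[\xi_1]$ we may take $f_0=0$, and then $\|F\|_{q_0}\le2C_1\gamma_1$. As $\gamma_1$ is arbitrary, this will give the last assertion of the theorem.

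We turn to the convergence. On $[0,\frac12)$, the field $u$ is the smooth Euler solution with force $F$. By the classical inviscid limit, $u^{\nu_n}\to u$ in $L^2$, uniformly on compact subsets of this interval. For $t\in I_n$ we have $|\,\|u(t)\|-\|U_n\|\,|\le\|f_n\|_1$. Hence
\begin{equation}\label{left}
\|u_0\|^2+2\int_0^{1/2}\langle F,u\rangle\dd t=\lim_{t\uparrow1/2}\|u(t)\|^2=\|S\|^2=\frac13 .
\end{equation}

By Lemma \ref{stab}, \eqref{sizes} and \eqref{gamma}, we have $\sup\|z_{n+1}-z_n\|\le C_12^{-n}$. Thus $z_n$ converges in $C([\frac12,1];L^2)$, and we define $u$ on $[\frac12,1]$ as its limit. Passing to the limit in the energy identity for $z_n$ gives
\begin{equation}\label{right}
\|u(t)\|^2=2\int_{1/2}^t\langle F,u\rangle\dd t',\qquad\tfrac12\le t\le1.
\end{equation}
In particular $\|u(t)\|\to0$ as $t\downarrow\frac12$.

From \eqref{refforce} we find
\[
F-\cF_{\nu_n}(u_n)=\sum_{m>n}(f_m+g_m)+\big(f_n-\bar f_n[\xi_n]\big).
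\]
We apply Lemma \ref{stab} to $u_n$, with these two terms as $h_1$ and $h_2$. We have $\|h_1\|_1\le2C_1\gamma_{n+1}$, so \eqref{gamma} and \eqref{invisible} yield
\[
\sup_{[0,1]}\|u^{\nu_n}-u_n\|\le(2C_1+1)\,2^{-n}.
\]
Together with \eqref{after}, this shows that $\sup_{[T_{n-1},1]}\|u^{\nu_n}-u\|\to0$. Since $T_{n-1}\to\frac12$, the convergence is uniform on compact subsets of $(\frac12,1]$. The solutions $u^{\nu_n}$ are bounded in $L^\infty((0,1);L^2)$. They therefore converge to $u$ weakly-$\ast$ in this space and strongly in $L^r((0,1);L^2)$ for $r<\infty$. We can thus pass to the limit in the equations, and $u$ is a physically realizable weak solution.

Finally, for $t\ne\frac12$ we pass to the limit in \eqref{energy}, using dominated convergence for the work of the force:
\[
\lim_{n\to\infty}2\nu_n\int_0^t\|\omega^{\nu_n}\|^2\dd t'=\|u_0\|^2+2\int_0^t\langle F,u\rangle\dd t'-\|u(t)\|^2 .
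\]
For $t<\frac12$ the right-hand side vanishes, because $u$ is smooth. For $t>\frac12$ it equals $\frac13$, by \eqref{left} and \eqref{right}. This proves (1), and shows that $u$ is not energy balanced.
\end{proof}

\section{Conclusion}

Theorem \ref{main}, Proposition \ref{positive} and the theorem of \cite{JLLN} answer the question raised in \cite{LN} within the scale of spaces $L^q_tL^2_x$. Strong convergence of the vanishing viscosity limit implies energy balance for all forces in this space if and only if $q\ge2$. The same condition characterizes the absence of anomalous dissipation for smooth data and a fixed force. The exponent has a simple interpretation. Dissipation of energy requires enstrophy of order $1/\nu$, and the $L^2_tL^2_x$-norm of the force limits how much of it can be supplied. When $q<2$, the force can supply this enstrophy in a short time at almost no cost, and the nonlinearity then supplies the energy.

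Several questions are not addressed here. Our dissipation occurs along a sparse sequence of viscosities, and we do not know whether one force can produce it for all small $\nu$. It is concentrated at one instant, and one may ask for a limit in $C([0,1];L^2)$ whose energy decreases continuously. We obtain no bound on spatial derivatives of the force, so the minimal spatial regularity needed in the theorem of \cite{LN} is not determined. Lastly, Proposition \ref{positive} uses the regularity of the initial velocity. Our results do not decide whether a datum which is merely square-integrable can lead to anomalous dissipation in two dimensions without any force.

\end{document}
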